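# Two Transitions of the CDW in a Compressed Crystal of Halogen-Bridged Transition-Metal Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-coupling ground state of a three-dimensional crystal of two-band Su-Schrieffer-Heeger chains with hard-core repulsion, a model of the halogen-bridged transition-metal (MX) compounds. No pattern is assumed for the halogen displacements. As the metal-metal distance shrinks, the charge-density-wave (CDW) insulator becomes first a semimetallic CDW and then an undistorted metal. We obtain both critical points and the dimerization in closed form. The dimerization vanishes linearly for a square array of chains and discontinuously for a rectangular one.

---

Shortening the metal-metal (M-M) distance weakens the CDW of an MX compound. Alouani, Wilkins, Albers, and Wills [1] found this trend in local-density calculations and fitted it with a two-band Su-Schrieffer-Heeger (SSH) chain and a hard core. They predicted a single second-order transition to a semimetal, at which the gap and the dimerization vanish together. An isolated chain cannot produce this transition, because its $2k_F$ susceptibility diverges at every distance. Some mechanism such as interchain hopping is needed.

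Global energy minima are known for the single half-filled chain [2] and for integrable single chains [3]. Coupled chains have been studied through linear stability [4], or by comparing selected states: a uniform wave [5], a wave with Fermi pockets [6], or a lattice of soliton walls [7]. For a transverse band with one cosine, the walls and the metal appear at the same hopping [7]. We know of no proof identifying the lowest energy among all distortions of such a crystal.

In this Letter we give that proof at weak coupling. Let $2\Delta_0(d)$ be the gap of an isolated chain at M-M distance $d$, and let $t_b\ge t_c\ge0$ be the interchain hoppings. Our main results are: (i) The CDW insulator survives until $\Delta_0=2(t_b+t_c)$. (ii) It then becomes a semimetal that is still dimerized, and no soliton-wall phase intervenes. (iii) The dimerization disappears at $\Delta_0=2t_b$. The single transition of Ref. [1] therefore splits in two whenever $t_c>0$. Our gap equation is the usual one for a uniform wave. What is new is that it gives the global minimum of a non-integrable three-dimensional lattice model.

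The chains are labeled by $y\in\mathbb Z^2$, and the metal atoms are held at spacing $d$. Chain $y$ has the Hamiltonian

$$h_y=\sum_n e_0\big(|M_n\rangle\langle M_n|-|X_n\rangle\langle X_n|\big)+\sum_n\big[(t+u_{n,y})|X_n\rangle\langle M_n|+(t-u_{n,y})|X_n\rangle\langle M_{n+1}|+{\rm h.c.}\big],\tag{1}$$

where $u_{n,y}$ is the halogen displacement times the SSH coupling $\alpha$. The crystal Hamiltonian is $H=\oplus_yh_y+T$. The hopping $T$ joins like atoms on neighboring chains and has dispersion

$$\varepsilon(q)=2t_b\cos q_1+2t_c\cos q_2,\qquad W\equiv\max\varepsilon=2t_b+2t_c .$$

With three electrons per MX unit, the energy per unit is

$$e=e_{\rm el}+k\langle v(u)\rangle+J\|\nabla u\|^2 .\tag{2}$$

Brackets denote averages over cells or over angles, and $\|\nabla u\|^2$ is the mean squared difference of $u$ between neighboring chains, summed over both directions. The potential $v$ is even and convex and may be infinite beyond a hard core. Near zero it is smooth, with $v=u^2+v_4u^4+O(u^6)$. This includes the M-X springs and core of Ref. [1].

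A *ground state* minimizes Eq. (2) among all displacements with a given supercell, of even length along the chains. All estimates are uniform in the supercell. We call $u_{n,y}=(-1)^nu$ a *breathing state*, and write $e_u$ for the energy at $u\equiv0$.

*Insulator, semimetal, and metal.* Put

$$E(x)=\sqrt{e_0^2+x},\quad E_F=E(2t^2),\quad n_0=\frac{E_F}{\pi t^2},\quad \Gamma(x)=\sqrt{\frac{x}{4t^2-x}},\quad A(x)=\frac{\Gamma(x)}{\pi E(x)},$$

$$\Delta_0=\frac{2t^2}{E_F}\,e^{\pi E_F(B-k/4)},\qquad B=\int_{2t^2}^{4t^2}\Big[\frac{A(x)-A(2t^2)}{x-2t^2}-\frac{A(x)}{4t^2}\Big]dx .\tag{3}$$

The interchain hopping enters through

$$\mathcal M(\Delta)=\big\langle\ln|\varepsilon(q)+\Delta\cos q_3|\big\rangle,\qquad \mathcal E(\Delta)=2\int_0^\Delta s\,\big[\mathcal M(s)-\ln(\Delta_0/2)\big]ds .\tag{4}$$

Let $\Delta_*$ minimize $\mathcal E$ on $[0,\infty)$.

**Theorem.** *Let $k\to\infty$ and $J\to\infty$ at unrelated rates. Keep $e_0$, $t$, $v$, $t_b/\Delta_0>0$, and $t_c/\Delta_0$ fixed, with $\Delta_0\ne2t_b$. Then every ground state satisfies*

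$$e=e_u+n_0\,\mathcal E(\Delta_*)+o(W^2),\qquad \frac{2t}{E_F}\langle u^2\rangle^{1/2}=\Delta_*+o(W),\qquad\|\nabla u\|=o(W).\tag{5}$$

*For each $\eta>0$, the chains $h_y$ have $o(W)$ states per unit in $|E-E_F|<\Delta_*-\eta W$. Moreover:*

*(i) If $\Delta_0>W$, then $\Delta_*=\Delta_0$, and $H$ has $o(W)$ states per unit in $|E-E_F|<\Delta_0-W-\eta W$. If also $v_4>1/4t^2$, then for large $k$ and $J$ the only ground states are two breathing states $\pm(-1)^nu_*$. They have a true gap $2(\Delta_0-W)+o(W)$.*

*(ii) If $2t_b<\Delta_0<W$, then $\Delta_*$ is the unique solution of $\mathcal M(\Delta_*)=\ln(\Delta_0/2)$, and $2(t_b-t_c)<\Delta_*<\Delta_0$. The crystal is metallic.*

*(iii) If $\Delta_0<2t_b$, then $\Delta_*=0$ and the crystal is metallic. If the chains are constrained to be in phase, then $u\equiv0$ exactly for large $k$.*

Here *metallic* has the following meaning. The Fermi level is $E_F+o(W)$, and there is $\eta_0>0$ such that every interval of length $\eta W$ within $\eta_0W$ of $E_F$ holds at least $c_\eta W$ states per unit, with $c_\eta>0$. Note that the interchain springs $J$ may be arbitrarily soft compared with $k$.

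Compression raises $t$ and, through the core, $k$, so it lowers $\Delta_0$. The estimates below are locally uniform in $t$, $e_0$, and $v$. The two critical distances are therefore given asymptotically by

$$\Delta_0(d_1)=2(t_b+t_c),\qquad \Delta_0(d_2)=2t_b .$$

*Softening of the Raman mode.* As in Ref. [1], we estimate the squared breathing frequency from the curvature of the energy. The limiting curvature is $\mathcal E''(\Delta_*)=2\Delta_*\mathcal M'(\Delta_*)$. It equals 2 throughout the insulator, so the mode can go soft only after the gap has closed.

For $t_b=t_c$, Eq. (12) below gives $\mathcal M(\Delta)=\ln t_b+\Delta/2\pi t_b+o(\Delta)$. Near $d_2$ this yields

$$\Delta_*\simeq\pi(\Delta_0-2t_b),\qquad \mathcal E(\Delta_*)\simeq-\frac{\Delta_*^3}{6\pi t_b},\qquad\mathcal E''(\Delta_*)\simeq\frac{\Delta_*}{\pi t_b}.$$

The dimerization thus vanishes linearly in $d-d_2$, and the frequency as its square root. For $t_b>t_c$, $\Delta_*$ instead jumps from $2(t_b-t_c)$ to zero. These statements concern the limiting functions; a finite $k$ may round the jump.

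*Size of the distortion.* We now prove the theorem. Constants $C$ do not depend on $k$, $J$, or the supercell, and $W$ is exponentially small in $k$. If $\rho$ is the density of states of $H$ per spin and unit, then

$$e_{\rm el}=\max_\mu\Omega(\mu),\qquad\Omega(\mu)=-\mu-2\int(E-\mu)_+\,d\rho(E),$$

and the maximizer is the Fermi level.

Let $H_0$ be the Hamiltonian at $u=0$, $T=0$. Write $G_0=(H_0-E_F-i\omega)^{-1}$ and $G=(H-\mu-i\omega)^{-1}$. Suppose that $Y=H-\mu-(H_0-E_F)$ has norm at most $\omega_0/2$. Then for every site $j$,

$$\|G|j\rangle\|^2\le C(1+\omega_0/\omega)/\omega .\tag{6}$$

Indeed, $\|G_0|j\rangle\|^2={\rm Im}\,(G_0)_{jj}/\omega\le C/\omega$. A Neumann series gives Eq. (6) for $\omega\ge\omega_0$. For smaller $\omega$ it follows because $\omega\|G|j\rangle\|$ increases with $\omega$.

**Lemma 1.** *A ground state has $u_\infty\equiv\max|u|\le CW$.*

*Proof.* Let $P$ be its density matrix and $V_n=\partial h_y/\partial u_{n,y}$. Where $|u|$ is largest, the interchain springs pull inward, so

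$$kv'(u_\infty)\le2|{\rm Tr}\,V_nP|.$$

The right side is bounded. Hence $u_\infty=O(1/k)$, and the left side is $(2k+o(1))u_\infty$.

By the min-max principle the Fermi level $\mu$ is within $C(u_\infty+W)$ of $E_F$. We may therefore take $\omega_0=C(u_\infty+W)$. In the formula $P=\frac12-\frac1\pi\int_0^\infty{\rm Re}\,G\,d\omega$, replace $\omega$ by $\max(\omega,\omega_0)$. The error is bounded by the operator $C\omega_0^2/[(H-\mu)^2+\omega_0^2]$, so its matrix elements are $O(\omega_0)$ by Eq. (6). This also covers any states exactly at $\mu$.

For $\omega\ge\omega_0$, expand $G=G_0-G_0YG_0+G_0YGYG_0$. Reflection about $X_n$ gives ${\rm Tr}\,V_nG_0={\rm Tr}\,V_nG_0^2=0$, and $T$ does not contribute at first order. Thus

$$|{\rm Tr}\,V_nG|\le u_\infty\sum_{n'}|{\rm Tr}\,V_nG_0V_{n'}G_0|+C\omega_0^2/\omega^2 .$$

To evaluate the sum, put $z=E_F+i\omega$ and write $G_0=(H_0+z)(H_0^2-z^2)^{-1}$. On either sublattice the last factor has kernel

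$$g_l=\frac{\zeta^{|l|}}{t^2(\zeta-\zeta^{-1})},\qquad t^2(2+\zeta+\zeta^{-1})=z^2-e_0^2,\quad|\zeta|<1 .$$

For $l=n-n'\ne0$ this gives

$${\rm Tr}\,V_nG_0V_{n'}G_0=2\big[(z^2-e_0^2)(2-\zeta-\zeta^{-1})-t^2(\zeta-\zeta^{-1})^2\big]g_l^2 .$$

At small $\omega$ we have $\zeta=-i+O(\omega)$ and $|\zeta|=1-E_F\omega/t^2+O(\omega^2)$. The sum is then $4/E_F\omega+O(1)$. At large $\omega$ it is $O(\omega^{-2})$. Integration over $\omega$ yields

$$2k\,u_\infty\le\frac{8}{\pi E_F}\,u_\infty\ln\frac1{\omega_0}+C\omega_0 .$$

By Eq. (3), $2k=(8/\pi E_F)\ln(1/\Delta_0)+O(1)$. Hence $u_\infty\ln(\omega_0/\Delta_0)\le C(u_\infty+W)$, which implies the claim. ∎

*Locking of the chains.* From now on $|u|\le CW$ and $|\mu-E_F|\le CW$. Let $H^y$ be the crystal in which every chain is a copy of chain $y$. Let $\bar\rho$ and $\bar\Omega$ be the averages over $y$ of its $\rho$ and $\Omega$. Let $\phi_\delta$ be a fixed smooth, even probability density, rescaled to have support $[-\delta W,\delta W]$.

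**Lemma 2.** $|\phi_\delta*(\Omega-\bar\Omega)(\mu)|\le C_\delta\|\nabla u\|^2$.

*Proof.* Let $S(z)=\int d(\rho-\bar\rho)/(E-z)$, with $z=\mu+i\omega$. In this proof $\lesssim$ hides a constant and a fixed power of $1+W/\omega$, while ${\rm tr}$ and $\|\cdot\|_2$ are the trace and Hilbert-Schmidt norm per unit of one chain.

The block of $G^y=(H^y-z)^{-1}$ between chains separated by $R$ is

$$g_y(R)=\big\langle e^{iq\cdot R}(h_y+\varepsilon(q)-z)^{-1}\big\rangle=g_y(-R).$$

Put $D=h_y-h_{y+R}$, whose norm $\|D\|_2^2$ averages over $y$ to at most $C|R|^2\|\nabla u\|^2$. By Eq. (6), the product of $D$ with a resolvent has norm $\lesssim\omega^{-1/2}\|D\|_2$. For $R\neq0$, integrate by parts four times in $q$. Every resulting term gains at least one factor $W/\omega$, so

$$\|Dg_y(R)\|_2,\ \|g_y(R)D\|_2\lesssim\frac{W\|D\|_2}{|R|^4\omega^{3/2}},\qquad\|g_y(R)-g_{y+R}(R)\|_2\lesssim\frac{W\|D\|_2}{|R|^4\omega^{5/2}} .$$

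With $\mathcal D=H^y-H$, write

$$G-G^y=G^y\mathcal DG^y+G^y\mathcal DG\mathcal DG^y .$$

Take the trace over chain $y$ and average over $y$, which gives $S(z)$. The second term is $\lesssim W^2\omega^{-4}\|\nabla u\|^2$ by the first pair of bounds and $\|G\|\le1/\omega$. In the first term, pair $(y,R)$ with $(y+R,-R)$. It becomes the average of

$$\tfrac12\sum_R{\rm tr}\,D\,[g_y(R)^2-g_{y+R}(R)^2],$$

which obeys the same bound. Therefore $|S|\lesssim W^2\omega^{-4}\|\nabla u\|^2$.

Since $\rho$ and $\bar\rho$ have equal mass and mean,

$$\phi_\delta*(\Omega-\bar\Omega)(\mu)=\frac2\pi\int_0^\infty\omega\,{\rm Im}\,I(\omega)\,d\omega,\qquad I(\omega)=\int\phi_\delta(\mu'-\mu)S(\mu'+i\omega)\,d\mu' .$$

The range $\omega\ge W$ contributes at most $C\|\nabla u\|^2$. For $\omega<W$, analyticity of $S$ moves any number $l$ of $\omega$-derivatives onto $\phi_\delta$. This gives

$$|I^{(l)}(\omega)|\le C_{\delta,l}W^{-l-2}(W/\omega)^{l_0}\|\nabla u\|^2$$

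with $l_0$ fixed. Taylor's formula about $\omega=W$, with $l>l_0$, now gives $|I|\le C_\delta W^{-2}\|\nabla u\|^2$, which completes the proof. ∎

By the min-max principle the window $|E-E_F|\le CW$ holds $O(W)$ states. Smoothing therefore changes $\Omega$ and $\bar\Omega$ by at most $C\delta W^2$. Define

$$\Psi[u]=\bar\Omega(\mu_0)+k\langle v(u)\rangle,$$

where $\mu_0=E_F+O(W^2)$ is the Fermi level of the undistorted crystal. Then $\Psi[0]=e_u$, and

$$e\ge\Psi[u]-C\delta W^2+(J-C_\delta)\|\nabla u\|^2 .\tag{7}$$

*A sum rule for the chains.* The relation between band energies and logarithmic potentials used here goes back to the exactly solvable Peierls models [3]. We use it as an inequality for a model that is not solvable.

On the metal sites, $h_y^2-e_0^2$ is a nonnegative Jacobi matrix. Its diagonal entries are $(t+u_n)^2+(t-u_{n-1})^2$, and its off-diagonal entries are $t^2-u_n^2$. Let $N$ be its density of states averaged over $y$, and let $N_0$ be the value at $u=0$. The trace and the Thouless formula [8] give

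$$\int x\,dN=2t^2+2\langle u^2\rangle,\qquad\gamma(x)\equiv\int\ln|x-x'|\,dN(x')-\langle\ln(t^2-u^2)\rangle\ge0 .\tag{8}$$

Here $\gamma$ is the mean Lyapunov exponent, and each chain's exponent vanishes on its spectrum. Also

$$\bar\Omega(\mu_0)=-\mu_0+\int F\,dN,\qquad F(x)=-2\big\langle(E(x)+\varepsilon-\mu_0)_+\big\rangle .$$

Let $w\ge0$ be supported near $2t^2$ and have a Hölder continuous derivative, as $F$ does. For a constant $\kappa$, define on $(0,4t^2)$

$$\chi(x)=-\frac1\pi\,{\rm P}\!\!\int_0^{4t^2}\frac{(F-w)'(x')\,\Gamma(x')}{x'-x}\,dx',\qquad m(x)=\frac{\kappa-\chi(x)}{2\pi\Gamma(x)} .$$

Inversion of the finite Hilbert transform [9] gives

$$\kappa x+F(x)-w(x)=2\int\ln|x-x'|\,m(x')\,dx'+{\rm const}+r(x),\tag{9}$$

with $r=0$ on $[0,4t^2]$. The total mass of $m$ is

$$p=\kappa t^2+\frac1{2\pi}\int_0^{4t^2}(F-w)'\,\Gamma\,dx .$$

At the upper edge $m$ vanishes like a square root, so $r=O(\kappa(x-4t^2)^{3/2})$ just above it. If $m\ge0$, then $r$ is convex for $x>4t^2$ and hence nonnegative.

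Choose $\kappa$ so that $2\kappa+2p/t^2=k'$, where $k'=k+O(1)$. Integrating Eq. (9) against $N-N_0$ and using Eq. (8), we obtain

$$\Psi[u]-\Psi[0]=2\int\gamma\,m\,dx+\int r\,dN+\int w\,d(N-N_0)+(k-k')\langle u^2\rangle+O(k\langle u^4\rangle).\tag{10}$$

We next evaluate $m$ for $w=0$. With $x_\varepsilon=(\mu_0-\varepsilon)^2-e_0^2$,

$$\chi(x)=\Big\langle{\rm P}\!\!\int_{x_\varepsilon}^{4t^2}\frac{A(x')\,dx'}{x'-x}\Big\rangle,\qquad \kappa=\frac{k'}4+\frac1{4t^2}\int_{2t^2}^{4t^2}A\,dx+o(1).$$

For $|x-2t^2|>k^{-2}$ we have $\chi=O(\ln k)$, so $m>0$ there. For $|x-2t^2|\le k^{-2}$, put $\xi=E(x)-\mu_0$. Subtract $A(x)$ from the numerator, and use $x-x_\varepsilon=(\xi+\varepsilon)(E(x)+\mu_0-\varepsilon)$. With Eq. (3), this gives uniformly

$$\pi E_F(\kappa-\chi)=M(\xi)+\frac{\pi E_F}4(k'-k)+o(1),\qquad M(\xi)=\langle\ln|\xi+\varepsilon|\rangle-\ln\frac{\Delta_0}2 .\tag{11}$$

The function $M$ is even. For $\xi\ge0$, averaging over $q_1$ gives

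$$M(\xi)=\ln\frac{2t_b}{\Delta_0}+\Big\langle{\rm arccosh}\,\max\Big(1,\frac{\xi+2t_c\cos q_2}{2t_b}\Big)\Big\rangle .\tag{12}$$

So $M$ is Hölder continuous, constant for $\xi\le2(t_b-t_c)$, and strictly increasing beyond. The same holds for $\mathcal M(\Delta)=\langle M(\Delta\cos q)\rangle+\ln(\Delta_0/2)$. Averaging over $q_3$ first shows that $\mathcal M(\Delta)\ge\ln(\Delta/2)$, with equality exactly when $\Delta\ge W$. These facts give the values of $\Delta_*$ stated in (i)–(iii). Differentiation in $\Delta$ also shows that

$$\mathcal E(\Delta)=\frac2\pi\int_{-\Delta}^{\Delta}M(\xi)\sqrt{\Delta^2-\xi^2}\,d\xi .$$

*Upper bound on the energy.* A breathing state has the bands

$$(x-x_c)^2=a^2+4(t^2-u^2)^2\cos^2q,\qquad x_c=2(t^2+u^2),\quad a=4t|u| .$$

In the gap, $\sinh\gamma=\sqrt{a^2-(x-x_c)^2}/2(t^2-u^2)$. The upper band ends at $4t^2+4u^2$, so $\int r\,dN=O(kW^3)$. Put $\Delta=2t|u|/E_F$. Equations (10) and (11) with $w=0$ and $k'=k$ give

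$$\Psi[u]-\Psi[0]=n_0\,\mathcal E(\Delta)+o(W^2),\tag{13}$$

locally uniformly in $\Delta/W$.

It remains to compare $\Omega(\mu_0)$ with $\max\Omega$. The measure $N$ is symmetric about $x_c$, and $x_\varepsilon-x_c=-2E_F\varepsilon+O(W^2)$. In this window, an interval of length $O(W^2)$ has $N$-measure $O(W^{3/2})$. Hence $\Omega'(\mu_0)=O(W^{3/2})$. Since $\Omega$ is concave and its maximizer is within $O(W)$ of $\mu_0$, the two values differ by $o(W^2)$. A ground state therefore has

$$e\le e_u+n_0\mathcal E(\Delta_*)+o(W^2).\tag{14}$$

*Lower bound on the energy.* We construct $w$ so that $m\ge0$. Suppose that $\Delta_0>2t_b$, and write $\Delta=\Delta_*$. Define

$$Z(z)=\frac{\sqrt{z^2-\Delta^2}}\pi\int_{-\Delta}^\Delta\frac{M(\xi')\,d\xi'}{\sqrt{\Delta^2-\xi'^2}\,(z-\xi')} .$$

The gap equation and the evenness of $M$ give $Z=O(z^{-2})$ at infinity. On the cut, $Z(\xi+i0)=M(\xi)+i\pi\sigma(\xi)/2$, where

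$$\sigma(\xi)=-\frac{2\xi}{\pi^2}\sqrt{\Delta^2-\xi^2}\int_{-\Delta}^\Delta\frac{M(\xi')-M(\xi)}{\xi'^2-\xi^2}\,\frac{d\xi'}{\sqrt{\Delta^2-\xi'^2}} .$$

This function is Hölder continuous and vanishes at $\pm\Delta$ [9], and $Z(z)=\frac12\int\sigma(\xi')\,d\xi'/(\xi'-z)$. Let $\hat w(\xi)=\int_{-\Delta}^\xi\sigma$ on the cut and $\hat w=0$ elsewhere. Three properties follow.

- Since $M$ increases with $|\xi|$, $\sigma$ is odd and negative on $(0,\Delta)$. So $\hat w>0$ on $(-\Delta,\Delta)$.
- For real $|\xi|>\Delta$, $Z(\xi)$ is an average of $M$ over the cut against a probability density. So ${\rm Re}\,Z\le M$ on the whole real axis.
- The coefficients of $z^{-2}$ in the two formulas for $Z$ agree. So $\int\hat w\,d\xi=-\mathcal E(\Delta_*)$.

For $\Delta_0\le2t_b$ we have $M\ge0$, and we take $\hat w=Z=0$.

Fix $\theta>0$ and set $k'=k-\theta$. Carry out this construction with $\Delta_0$ replaced by $\Delta_0'=\Delta_0e^{\pi E_F\theta/2}$, and put $w(x)=\hat w\big((x-2t^2)/2E_F\big)$.

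Including $w$ changes $\kappa$ by $o(1)$. It changes $\chi$ by $o(1)$ for $|x-2t^2|>k^{-2}$, and by ${\rm Re}\,Z(\xi)/\pi E_F+o(1)$ for $|x-2t^2|\le k^{-2}$. Since now $M-{\rm Re}\,Z\ge\pi E_F\theta/2$, Eq. (11) gives $\kappa-\chi\ge\theta/4-o(1)$ in the latter range. Hence $m\ge0$ and $r\ge0$.

In Eq. (10), $\theta\langle u^2\rangle$ absorbs the quartic term, and $\int w\,dN_0=n_0\int\hat w\,d\xi+o(W^2)$. We conclude that

$$\Psi[u]-\Psi[0]\ge n_0\min\mathcal E\big|_{\Delta_0'}+\int w\,dN+\frac\theta2\langle u^2\rangle-o(W^2).\tag{15}$$

If $\Delta_0'\le2t_b$, then $w=0$ and the error term is absent. For chains in phase $e\ge\Psi[u]$, so this proves the last statement of (iii).

*The two transitions.* Combine Eqs. (7), (14), and (15), and let $\delta,\theta\to0$ after $k,J\to\infty$. This gives the energy in Eq. (5) and $\|\nabla u\|=o(W)$. By Lemma 2, $\Omega-\bar\Omega=o(W^2)$ uniformly in the window. The term $\int w\,dN$ must also tend to zero on the scale $W^2$. Since $\hat w>0$ inside the cut, the chains have $o(W)$ states in $|\xi|<\Delta_*-\eta W$. This excludes soliton walls at any density of order $W$.

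For the amplitude, apply Eq. (15) to the same $u$, with $k$ replaced by $k+s$. This adds $s\langle u^2\rangle(1+o(1))$ to $\Psi$ and multiplies $\Delta_0$ by $e^{-\pi E_Fs/4}$. For $\Delta_0\ne2t_b$ the minimizer of $\mathcal E$ is unique, so $\partial\min\mathcal E/\partial\ln\Delta_0=-\Delta_*^2$. Letting $s\to0$ from both sides gives

$$\langle u^2\rangle=\frac{\pi n_0E_F}{4}\Delta_*^2+o(W^2),$$

which completes Eq. (5).

Because $\Omega''=-2\rho$, second differences of $\Omega-\bar\Omega$ show that $\rho$ and $\bar\rho$ agree up to $o(W)$ against triangular weights of width $\eta W$. The measure $\bar\rho$ is the chain density of states convolved with the distribution of $\varepsilon$, whose support is $[-W,W]$. The count of states in (i) follows.

Now let $\Delta_0<W$. Let $\tilde F$ be $F$ with both hoppings multiplied by $\Delta_0/W$. Equations (13) and (15) hold for these hoppings at the same $\mu_0$, and $\Delta=\Delta_0$ minimizes the corresponding $\mathcal E$. Let $N_*$ belong to the breathing state with $\Delta=\Delta_0$. Up to $o(W^2)$, this state lies below our ground state in the functional built from $\tilde F$, and above it in the functional built from $F$. Subtracting the two inequalities gives

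$$\int(\tilde F-F)\,dN\ge\int(\tilde F-F)\,dN_*-o(W^2).$$

The function $\tilde F-F$ is positive for $|\xi|<W$, zero elsewhere, and uniformly Lipschitz. The measure $N_*$ has mass of order $W$ in $\Delta_0<|\xi|<(\Delta_0+W)/2$. So the right side is at least $cW^2$, with $c>0$. Since $N$ has mass $O(W)$ in the window, it has mass at least $c'W$ in $|\xi|<(1-2\eta_0)W$ for some $c',\eta_0>0$.

Convolution now gives the metallic count of states for $\bar\rho$, and hence for $\rho$. The energy bounds show that $\Omega(\mu_0)=\max\Omega-o(W^2)$. Together with this count, that places the Fermi level within $o(W)$ of $\mu_0$. This proves (ii) and (iii).

*The hard core and the exact insulator.* It remains to prove the exact statement in (i). By Eq. (13), the breathing energy has a local minimum $u_*$ with $2tu_*/E_F=\Delta_0+o(W)$. Near $u_*$ the state is insulating, and its energy is the smooth energy of an isolated chain. Its bands in $x$ are $[0,x_-]$ and $[x_+,2x_c]$, with $x_\pm=x_c\pm a$.

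Let $\lambda$ be the arcsine probability measure on the upper band. Define

$$\psi(x)=\frac1{E(x)}\sqrt{\frac x{x-x_-}},\qquad Q(z)=\sqrt{\frac{(z-x_-)(z-x_+)(z-2x_c)}z}\int\frac{\psi(x)\,d\lambda(x)}{z-x},$$

with the root chosen to behave like $z$ at infinity. We now take $\kappa=Q(\infty)=k/4+O(1)$ and $m={\rm Im}\,Q(x+i0)/2\pi$, so that $\kappa-Q=2\int m\,dx/(z-x)$. The function $\psi$ decreases for $x>x_-$, and this has the following consequences.

- Inside both bands, $m>0$. On the upper band this uses ${\rm P}\!\int d\lambda(x')/(x-x')=0$.
- ${\rm Re}\,Q=0$ on the lower band, and ${\rm Re}\,Q=1/E$ on the upper band.
- In the gap, $0<Q<1/E$. The upper bound follows on replacing $\psi(x')$ by $\psi(x)$ in the integral.

Rescaling the integral by $a$ shows that $EQ\to\pi^{-1}\arccos(-\xi/\Delta_0)$ in the gap. So $f(x)=\int_0^x{\rm Re}\,Q$ vanishes on the lower band and equals $2\langle(\xi+\Delta_0\cos q)_+\rangle+o(W)$ in the gap. On the upper band it equals $2(E-\mu_*)$, for some $\mu_*=E_F+o(W)$.

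Let $\hat F$ be $F$ evaluated at $\mu_*$ and smoothed in $\mu$ by $\phi_\delta$. Equation (9) holds with $\hat F$ in place of $F-w$, and with $r=f+\hat F$. For small $\delta$ we claim that $r=0$ on the bands and $r>0$ at every other $x>0$.

Where $|E-\mu_*|\ge(1+\delta)W$, this follows from the listed properties and from convexity above the upper band. In the rest of the gap, Jensen's inequality gives

$$-\hat F\le2\langle(\xi+W\cos q)_+\rangle+2\delta W+o(W).$$

This is smaller than $f$ for small $\delta$, because $W<\Delta_0$.

Put $U(u)=2\kappa u^2-2p\ln(t^2-u^2)$, with $p=\int m\,dx$. Integration against $N$ gives

$$\int\hat F\,dN+\langle U(u)\rangle={\rm const}+2\int\gamma\,m\,dx+\int r\,dN .\tag{16}$$

The last two terms are nonnegative, and both vanish for the breathing state $u_*$. Thus $u_*$ is a stationary breathing amplitude both for $U$ and for $kv$. It follows that $kv-U$ is stationary at $u_*$, and hence that $p=kt^2/4+O(1)$.

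As a function of $u^2$, $kv-U$ has second derivative $2k(v_4-1/4t^2)+o(k)$, which is positive. On $|u|\le CW$ it is therefore minimal exactly at $u^2=u_*^2$. Lemma 2 gives

$$e\ge-\mu_*+\int\hat F\,dN+k\langle v(u)\rangle+(J-C_\delta)\|\nabla u\|^2 ,$$

with equality for the breathing state $u_*$. For $J>C_\delta$, that state is therefore a ground state.

Any other ground state has $\nabla u=0$ and $u_n^2=u_*^2$. Its measure $N$ lives on the two bands and has constant logarithmic potential there. So $N$ is their unique equilibrium measure, the same as for the breathing state. Equating the second moments $\int x^2dN$ gives $\langle(u_n-u_{n-1})^2\rangle=4u_*^2$. The signs must alternate, and the theorem is proved. ∎

The condition on $v_4$ asks for a sufficiently hard core. For the inverse-cube core of Ref. [1] alone, with core radius $R_c$, it reads $\alpha(d/2-R_c)<\sqrt{10}\,t$. With the PtBr parameters given there, the two sides are 1.9 eV and 4.7 eV.

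In conclusion, interchain hopping gives the two-band MX model an insulator-to-semimetal transition controlled by the M-M distance. When both transverse hoppings are nonzero, the gap closes before the dimerization vanishes. The results hold at weak coupling and zero temperature, with classical halogens, fixed metal atoms, and no Coulomb interaction. In the metallic phases the general statements are accurate to $o(W)$, so they do not decide whether the semimetallic CDW is exactly commensurate. They also do not imply that a particular compound metallizes. Raman measurements on Pt$_2$Br$_6$(NH$_3$)$_4$ found no metallization up to 95 kbar of hydrostatic pressure [10], and attributed this to structural distortion or electron correlation, both of which lie outside the model.
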